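# A projection proof of Belavkin's quantum filtering theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive Belavkin's filtering equation for non-Markovian systems, with mixed diffusive and counting observations, from Itô's formula and orthogonal projection. The hard step is to show that the innovations generate every martingale of the observations. We reduce it to the fact that a projection of norm at most 1/2 is zero. We also show by a counterexample that the theorem as printed needs a correction. It holds, with its other hypotheses unchanged, if the detector coefficients are deterministic or depend on the record with any positive delay. For adaptive homodyne detection and counting, no delay is needed.

## 1. Introduction

The main theorem of Belavkin [1, Theorem 4] describes the conditional expectation of a quantum stochastic process, given commuting nondemolition outputs. It says that this expectation is a drift plus a stochastic integral against the innovations, and it identifies the integrand. Finding the integrand is a calculation. The difficulty is to show that there is no further term.

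### Known proofs

- **The innovations method** [1, 2], [4, §7] needs a martingale representation. The proof in [1] supposes that the martingale has the required form. The classical representation theorem of Fujisaki, Kallianpur and Kunita [9] rests on a change of measure and Itô's representation theorem.

- **The characteristic function method** [6, 7, 8] gives a short calculation. It starts from the ansatz that the filter is an Itô process driven by the outputs, so it assumes the difficult step.

- **The reference probability method** of Bouten, van Handel and James [3, 4, 5] is the simplest proof I know that does not assume this step. One passes to the input picture and, following Belavkin and Holevo, replaces the unitary evolution by the solution of a second equation that commutes with the observations. One then applies a quantum Bayes formula, moves conditional expectations inside stochastic integrals, transforms back, and normalizes by Itô's quotient rule. Counting needs an additional displacement of the field. These papers treat the observation models case by case.

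### What is new

**A direct proof that there is no further term.** On a short time interval, each linear combination of exponentials of the record equals a function of the past, plus an innovation integral, plus an error of at most half its norm. These combinations are dense. So the projection onto whatever the innovations miss has norm at most 1/2, and it vanishes.

The argument stays in the given state and treats all observation types together. It uses no Bayes formula, linear filter, normalization, Girsanov theorem or prior representation theorem. Nothing is inverted, so vanishing intensities and singular covariances need no special treatment. Its one model-dependent input, Lemma 2, takes a line for a standard homodyne detector or counter.

**A correction.** The printed theorem allows the detector coefficients at time $t$ to be arbitrary functions of the record up to $t$. In that generality it is false (§7). We prove all its assertions in that generality up to an orthogonal remainder. We then prove that the remainder vanishes under condition (A) below, which restricts only the detector. I do not claim that (A) is necessary.

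Projection onto stochastic integrals is due to Kunita and Watanabe [10], and testing with exponentials is the usual device for Itô's representation theorem. The estimate in §5 is akin to the a priori estimates for backward equations [11]. To my knowledge, its use in place of the change of measure in filtering is new. No lemma of [1] is used.

## 2. Statement

### Notation

Let $\mathfrak h,\mathfrak k$ be separable Hilbert spaces, let $\mathcal H=\mathfrak h\otimes\Gamma(L^2(\mathbb R_+;\mathfrak k))$, and let $\xi=\psi\otimes\text{vacuum}$ be a unit vector. Inner products are linear on the right. Repeated Latin indices are summed from $1$ to $n$. Operator processes are adapted and strongly measurable.

A *matrix* is an upper triangular array $G=(G^\mu_\nu)$, $\mu,\nu\in\{-,\circ,+\}$, acting boundedly on $\mathcal H\oplus(\mathfrak k\otimes\mathcal H)\oplus\mathcal H$. We obtain $G^\star$ by reflecting in the antidiagonal and taking adjoints. An operator on $\mathcal H$ is identified with the corresponding multiple of the identity matrix. When we say that entries lie in an algebra, or commute with it, we refer to a basis of $\mathfrak k$.

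An *Itô matrix* has $G^-_-=G^+_+=0$. Let $\mathbf e$ be the matrix whose only nonzero entry is $\mathbf e^-_+=1$. A matrix process is *integrable* if, locally in time,

$$\|G^-_+\|\in L^1,\qquad \|G^-_\circ\|,\ \|G^\circ_+\|\in L^2,$$

and its diagonal entries are bounded. This is the operator-norm condition of [1, §2]. It is preserved by products, by $\star$ and by exponentiation.

For an Itô matrix, $\int G\,dA$ is the Hudson–Parthasarathy integral [12] with time, annihilation, creation and gauge coefficients $G^-_+,G^-_\circ,G^\circ_+,G^\circ_\circ$. It is identified with its closure from the exponential domain.

### Hypotheses

**(H1) Outputs.** The matrix process $Z$ is integrable, with $Z^-_-=Z^+_+=1$ and $Z^\star Z=1$. The integrable Itô matrices $D_1(t),\dots,D_n(t)$ commute and satisfy $D_i=D_i^\star=ZZ^\star D_i$. With $y_i$ bounded on $\mathfrak h$, the operators

$$Y_i(t)=y_i+\int_0^t Z^\star D_iZ\,dA$$

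are self-adjoint and all commute spectrally. Let $\mathcal B_t$ be the von Neumann algebra they generate up to time $t$. The entries of $D_i(t)$ lie in $\mathcal B_t$, and those of $Z(t)$ commute with $\mathcal B_t$.

**(H2) Signal.** We have

$$X(t)=X(0)+\int_0^t(Z^\star FZ-X)\,dA,$$

where $F^-_-=F^+_+=X$ and the entries of $F(t)$ commute with $\mathcal B_t$. We need this equation only on the vector $\xi$.

Let $E_t$ be the projection onto $\mathcal K_t=\overline{\mathcal B_t\xi}$. The spectral theorem identifies $\mathcal K_t$ with $L^2(\mathcal F_t,\mathbb P)$, where $\mathcal F_t$ is the filtration of the record, and identifies $\xi$ with $1$. For $C$ commuting with $\mathcal B_t$, its conditional expectation is

$$\epsilon_t(C)=E_tC\xi .$$

On $\mathcal K_t$, the operator $E_tCE_t$ commutes with $L^\infty(\mathcal F_t)$, so it is multiplication by $\epsilon_t(C)$. Thus $\epsilon_t$ is positive, contractive and $\mathcal B_t$-linear. We lift bounded $\mathcal F_t$-measurable functions to $\mathcal B_t$ by extending them by zero off the support of the state.

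Put $L=Z^\circ_+$ and

$$\omega_t(F)=\epsilon_t\big((Z^\star FZ)^-_+\big).$$

We often omit $t$. For Itô matrices whose entries commute with $\mathcal B_t$, multiplication gives

$$
\begin{aligned}
\omega(G)&=\epsilon\big(G^-_++G^-_\circ L+L^*G^\circ_++L^*G^\circ_\circ L\big),\\
\omega(G^\star H)&=\epsilon\big((G^\circ_++G^\circ_\circ L)^*(H^\circ_++H^\circ_\circ L)\big).
\end{aligned}\tag{1}
$$

The second form is positive, so it satisfies the Cauchy–Schwarz inequality almost surely. Call $G$ *null* if $\omega(G^\star G)=0$. Let $\mathcal D_t$ consist of the Itô matrices with entries in $\mathcal B_t$ that equal $\lambda^iD_i(t)$ plus a null matrix, for some $\lambda^i\in\mathcal B_t$.

**(H3) Closure under products.** For all $i,k,t$,

$$D_i(t)D_k(t)\in\mathcal D_t,\qquad y_iy_k\psi\in\operatorname{span}\{\psi,y_1\psi,\dots,y_n\psi\}.$$

This follows from Belavkin's hypothesis that his two spans are algebras. He also assumes $[D_i,F]=0$ and right continuity of $\mathcal B_t$, which we do not need.

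The following condition is the correction.

**(A)** There is a locally finite partition of the time axis such that, on each of its intervals $(s,T]$, one of the following holds.

- **(a)** The entries of the $D_i(t)$ lie in $\mathcal B_s$.
- **(b)** There is an integrable Itô matrix $P(t)=P(t)^\star=P(t)^2$, with entries in $\mathcal B_t$ and commuting with the $D_i(t)$, such that the matrices $W_i=(1-P)D_i$ satisfy
$$(W_i)^\circ_\circ=0,\qquad (W_i)^-_+\in\mathcal B_s,\qquad (W_iW_k)^-_+\in\mathcal B_s .$$

Case (a) covers all deterministic detectors. It also covers all detectors with entries in $\mathcal B_{(t-\delta)_+}$, for any $\delta>0$.

Case (b) covers mixtures of counters ($D_i^2=D_i$) and diffusive outputs ($(D_i)^\circ_\circ=0$) with deterministic offsets and covariances. Their phases and local oscillators may depend on the record without delay. To see this, take $P=1-\prod(1-D_j)$ over the counters. For diffusive $D_i$, the matrix $PD_i=D_iP$ is a multiple of $\mathbf e$, so $PD_i=P(PD_i)=0$.

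### The theorem

Define

$$\tilde y_i=y_i-\langle\psi,y_i\psi\rangle,\qquad d\tilde Y_i=dY_i-\omega_t(D_i)\,dt,\qquad \tilde Y_i(0)=\tilde y_i,\qquad \varrho_{ik}=\omega(D_iD_k).$$

Let $\mathcal I_{s,T}$ be the space of integrals $\int_s^T\lambda^i\,d\tilde Y_i$, with $\lambda$ predictable and $\mathbb E\int_s^T\lambda^*\varrho\lambda\,dt<\infty$.

**Theorem.** *Assume (H1)–(H3).*

**(i)** *The innovations $\tilde Y_i$ are martingales. The equation*

$$\varrho_{ik}\kappa^k=\omega(D_iF)-\omega(D_i)\,\epsilon(X)\tag{2}$$

*has a predictable solution $dt\,d\mathbb P$-almost everywhere, unique up to the kernel of $\varrho$. Moreover,*

$$\epsilon_t(X(t))=\epsilon_0(X(0))+\int_0^t\omega_r(F)\,dr+\int_0^t\kappa^i\,d\tilde Y_i+R_t,\tag{3}$$

*where $R$ is a martingale and $R_t\perp\mathcal K_0\oplus\mathcal I_{0,t}$. The initial value is*

$$\epsilon_0(X(0))=\langle\xi,X(0)\xi\rangle+c^k\tilde y_k,\qquad \langle\tilde y_i\xi,\tilde y_k\xi\rangle c^k=\langle\tilde y_i\xi,X(0)\xi\rangle,\tag{4}$$

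*where $c$ is unique up to the kernel of this Gram matrix.*

**(ii)** *Under (A), $\mathcal K_T=\mathcal K_0\oplus\mathcal I_{0,T}$ for every $T$. Hence $R=0$, and (3) is Belavkin's filtering equation.*

**(iii)** *Without (A), $R$ can be nonzero, even under all the hypotheses of [1, Theorem 4].*

When $F=X$, put $\tilde X=X-\epsilon(X)$. The right side of (2) is then $\omega(D_i\tilde X)$, which by (1) equals

$$\epsilon\big(L^*(D_i)^\circ_\circ\tilde XL+\tilde X(D_i)^-_\circ L+L^*(D_i)^\circ_+\tilde X\big).$$

So we obtain all of formulas (4.2)–(4.7) in [1], with evident misprints corrected.

## 3. Itô calculus on the vacuum

Let $\mathcal H_t\supset\mathcal K_t$ be the space of vectors that are in the vacuum after time $t$. For $g_t\in\mathfrak k\otimes\mathcal H_t$, the creation integral $g\mapsto\int g\,dA^+$ is an $L^2$ isometry, and $\int_s^tg\,dA^+$ lies in $\mathcal H_t\ominus\mathcal H_s$ [12, 13].

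An *Itô vector with coefficients* $(a,g)$ is a process

$$\phi_t=\phi_s+\int_s^ta_r\,dr+\int_s^tg_r\,dA^+_r ,$$

with $\phi_s\in\mathcal H_s$, $a_r\in\mathcal H_r$, $a\in L^1$ and $g\in L^2$. The isometry and orthogonality give, in integrated form,

$$\frac d{dt}\langle\phi,\phi'\rangle=\langle a,\phi'\rangle+\langle g,g'\rangle+\langle\phi,a'\rangle.\tag{5}$$

For a matrix $F$, write

$$a(F)=(Z^\star FZ)^-_+\xi,\qquad g(F)=(Z^\star FZ)^\circ_+\xi .$$

Thus $E_ta(F)=\omega_t(F)$. Annihilation and gauge integrals vanish on $\xi$, so $Y_i\xi$ has coefficients $(a(D_i),g(D_i))$. Likewise, (H2) on $\xi$ says that $X\xi$ has coefficients $(a(F),g(F))$. We call any process satisfying (H2) in this sense on an interval a *signal*.

Suppose that $G=ZZ^\star G$ is an Itô matrix with entries in $\mathcal B_t$. Then $(Z^\star GZ)^\star(Z^\star FZ)=Z^\star G^\star FZ$, and the $(-,+)$ entry of this identity gives

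$$\langle a(G),X\xi\rangle+\langle g(G),g(F)\rangle=\mathbb E\,\omega(G^\star F).\tag{6}$$

In particular, $\|g(G)\|^2=\mathbb E\,\omega(G^\star G)$.

We also use Itô's formula for an exponential. If $f$ is an $\mathbb R^n$-valued step function and $V_t=\int_0^tf\cdot dY$, then

$$e^{\mathrm iV_t}\ \text{ is a signal with matrix }\ e^{\mathrm iV_t}e^{\mathrm if(t)\cdot D(t)}.\tag{7}$$

For deterministic detectors this is the familiar equation for Weyl operators. The appendix proves it in general, including the domain questions.

## 4. Projection onto the innovations

For any Itô vector, the process

$$E_t\phi_t-E_s\phi_s-\int_s^tE_ra_r\,dr\tag{8}$$

is a martingale. Indeed, for $u\le t$ we have $E_uE_t=E_u$ and $E_u(\phi_t-\phi_u)=\int_u^tE_ua_r\,dr$. Taking $\phi=Y_i\xi$ shows that $\tilde Y_i$ is a martingale.

Let $\lambda$ be a bounded predictable step process and put $G=\lambda^iD_i$. The martingale $m_t=\int_s^t\lambda^i\,d\tilde Y_i$ lies in $\mathcal K_t$ and has coefficients

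$$\big((1-E_t)a(G),\ g(G)\big).\tag{9}$$

The first coefficient is orthogonal to $m_t$. Hence (5) and (6) give

$$\|m_T\|^2=\mathbb E\int_s^T\omega(G^\star G)\,dt=\mathbb E\int_s^T\lambda^*\varrho\lambda\,dt.\tag{10}$$

As usual, this isometry extends the integral to all predictable $\lambda$ for which the right side is finite. Its range $\mathcal I_{s,T}$ is a closed subspace of $\mathcal K_T\ominus\mathcal K_s$.

**Lemma 1.** *Let $X$ be a signal on $[s,T]$ with matrix $F$, and let $M$ be the martingale (8) for $\phi=X\xi$.*

1. *The projection of $M_T$ onto $\mathcal I_{s,T}$ is $\int_s^T\kappa^i\,d\tilde Y_i$, where $\kappa$ solves (2).*
2. *Suppose that $X(t)\in\mathcal B_t$ and that $G=F-X$ satisfies $G=ZZ^\star G\in\mathcal D_t$. Then $M_T\in\mathcal I_{s,T}$ and $\|M_T\|^2=\mathbb E\int_s^T\omega(G^\star G)\,dt$.*

*Proof.* For part 1, take $m$ and $G=\lambda^iD_i$ as in (9). Using in turn the martingale property of $m$, then (5), then (6), we get

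$$
\begin{aligned}
\langle m_T,M_T\rangle
&=\langle m_T,X(T)\xi\rangle-\int_s^T\langle m_t,a(F)\rangle\,dt\\
&=\int_s^T\big[\langle(1-E_t)a(G),X\xi\rangle+\langle g(G),g(F)\rangle\big]\,dt\\
&=\mathbb E\int_s^T\overline{\lambda^i}\,\big[\omega(D_iF)-\omega(D_i)\epsilon(X)\big]\,dt .
\end{aligned}
$$

Write the projection of $M_T$ as $\int\kappa^i\,d\tilde Y_i$. By (10), the left side also equals $\mathbb E\int\overline{\lambda^i}\varrho_{ik}\kappa^k\,dt$. Since $\lambda$ is arbitrary, (2) follows.

For part 2, $M$ is itself an Itô vector in $\mathcal K_t$ with coefficients (9), now for $G=F-X$. Its norm is therefore computed as in (10). At a fixed time, write $G$ as $\lambda^kD_k$ plus a null matrix. Equation (2) becomes

$$\varrho_{ik}\kappa^k=\omega(D_iG)=\varrho_{ik}\lambda^k .$$

Hence $\kappa^*\varrho\kappa=\lambda^*\varrho\lambda=\omega(G^\star G)$. So $M_T$ has the same norm as its projection, and equals it. ∎

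**Proof of Theorem (i).** Apply Lemma 1 with $s=0$. Two solutions of (2) differ by an element of $\ker\varrho$, so they define the same integral. Thus $R=M-\int\kappa^i\,d\tilde Y_i$ does not depend on $T$, and it has the stated properties.

By (H3), the span of $\xi$ and the $\tilde y_i\xi$ is invariant under every $y_k$. It therefore equals $\mathcal K_0$, and (4) is the formula for orthogonal projection onto it. ∎

## 5. The remainder vanishes

The next lemma says that the drift of a compensated exponential is controlled by its noise.

**Lemma 2.** *Suppose that (a) or (b) holds on $(s,T]$. There are a function $K\in L^1(s,T)$ and, for each $f\in\mathbb R^n$, a process $\ell_t(f)\in\mathcal B_s$ with integrable norm, such that for almost every $t$,*

$$|\omega_t(G)|^2\le K(t)\,\omega_t(G^\star G)\tag{11}$$

*for all $G$ in the $\mathcal B_t$-span of the matrices*

$$G_t(f)=e^{\mathrm if\cdot D(t)}-1-\ell_t(f)\,\mathbf e .$$

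The two standard cases are immediate.

- For one homodyne output, $D^2=\mathbf e$. Take $\ell=-f^2/2$. Then $G=\lambda D$ and $|\omega(G)|^2=|\lambda|^2\epsilon(L+L^*)^2\le4\|L\|^2\omega(G^\star G)$.
- For one counter, $D^2=D$. Take $\ell=0$. Then $G=\lambda D$ and $|\omega(G)|^2=\omega(D)\,\omega(G^\star G)$.

The general case is proved in §6.

We also note that $G_t(f)=ZZ^\star G_t(f)\in\mathcal D_t$. The equality follows from (H1) and $ZZ^\star\mathbf e=\mathbf e$. For the membership, (1) shows that $\mathbf e$ is null, and that null matrices are preserved by norm limits and by left multiplication by $D_i$. By (H3), modulo null matrices, multiplication by $f\cdot D$ acts on $D_1,\dots,D_n$ through an $n\times n$ matrix over $\mathcal B_t$. Now sum the exponential series.

**Proof of Theorem (ii).** Subdivide the partition in (A) so that $\int_s^TK\le1/9$ on each interval. It suffices to prove that $\mathcal K_T=\mathcal K_s\oplus\mathcal I_{s,T}$ on such an interval, since these identities can be concatenated.

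For $b\in\mathcal B_s$ and a real step function $f$, put

$$B_t=b\exp\Big(\mathrm i\int_s^tf\cdot dY-\int_s^t\ell_r(f(r))\,dr\Big).\tag{12}$$

Operators in $\mathcal B_s$ pass through integrals over $(s,T]$. So, by (7) and the ordinary product rule, $B$ is a signal with matrix $B_t+B_tG_t(f(t))$.

The factor $\exp(-\int\ell)$ is invertible in $\mathcal B_s$. The terminal values $B_T$ therefore have the same span as the operators $b\exp(\mathrm i\int_s^Tf\cdot dY)$. This span is a unital $*$-algebra that generates $\mathcal B_T$, so it is dense in $\mathcal K_T$.

Now let $B$ be any finite linear combination of the processes (12), and write its matrix as $B+G$. All norms below are those of $\mathcal K_T$. By part 2 of Lemma 1,

$$B_T=B_s+m+v,\qquad m\in\mathcal I_{s,T},\qquad \|m\|^2=\mathbb E\int_s^T\omega(G^\star G)\,dt,\qquad v=\int_s^T\omega(G)\,dt .$$

By (11) and Cauchy–Schwarz, $\|v\|\le\frac13\|m\|$. Since $B_s\perp m$,

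$$\|B_T\|\ge\|m\|-\|v\|\ge2\|v\| .$$

Let $Q$ be the projection of $\mathcal K_T$ onto the orthogonal complement of $\mathcal K_s\oplus\mathcal I_{s,T}$. Then

$$\|QB_T\|=\|Qv\|\le\tfrac12\|B_T\| .$$

By density, $\|Q\|\le\frac12$. Since $Q$ is a projection, $Q=0$. ∎

## 6. Proof of Lemma 2

Put $z=\|L(t)\|$. This is a nonrandom, locally square integrable function of $t$.

**Case (b).** Each product $W_iW_k$ is a multiple of $\mathbf e$, and triple products vanish. Hence

$$(1-P)(e^{\mathrm if\cdot D}-1)=\mathrm if\cdot W-\tfrac12(f\cdot W)^2 .$$

Let $\ell(f)\in\mathcal B_s$ be the $(-,+)$ entry of this matrix. Split $G$ as $J+W$, where $J=PG$ and $W=(1-P)G$. Then $G^\star G=J^\star J+W^\star W$.

The matrix $W$ commutes with $W^\star$, and its only nonzero entries are $W^-_\circ$ and $W^\circ_+$. By (1) and Cauchy–Schwarz,

$$|\omega(W)|^2\le4z^2\,\omega(W^\star W),\qquad |\omega(J)|^2=|\omega(P^\star J)|^2\le\omega(P)\,\omega(J^\star J).$$

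So (11) holds with $K=4z^2+\|\omega(P)\|_\infty$.

**Case (a).** We diagonalize the jumps and compensate each by a lower bound for its rate.

Fix $t$ and decompose $\mathcal H$ as a direct integral over $\mathcal B_t$. In $\mathbb P$-almost every fibre, $\mathcal B_t$ acts by scalars and $\epsilon_t$ is the state of a unit vector, which we again call $\xi$. Work in such a fibre and put

$$\eta=L\xi,\qquad S_i=(D_i)^\circ_\circ,\qquad d_i=(D_i)^\circ_+\xi,\qquad \gamma_i=d_i+S_i\eta .$$

Then $\|\eta\|\le z$. Since the $D_i$ commute, the self-adjoint operators $S_i$ commute and $S_i\gamma_k=S_k\gamma_i$. By (H3), the span of $\gamma_1,\dots,\gamma_n$ is invariant under the $S_i$. It is therefore spanned by at most $n$ joint eigenvectors.

For $x\in\mathbb R^n$, let $\Pi_x$ project onto the joint eigenspace $\{S_i=x_i\text{ for all }i\}$. For $x\ne0$, the relations $x_i\Pi_x\gamma_k=x_k\Pi_x\gamma_i$ give $\Pi_x\gamma_i=x_i\theta_x$ for a vector $\theta_x$. At most $n$ of these vectors are nonzero. Put

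$$w_i=\Pi_0d_i,\qquad u=\sum_{x\ne0}\theta_x-(1-\Pi_0)\eta .$$

Then

$$\gamma_i=w_i+\sum_{x\ne0}x_i\theta_x,\qquad d_i=w_i+S_iu,\qquad \theta_x=\Pi_xu+\Pi_x\eta.\tag{13}$$

The middle identity and $\Pi_0u=0$ determine $u$ from $D$ alone:

$$u=\lim_{\delta\downarrow0}(\delta+S_kS_k)^{-1}S_id_i .$$

The Gram matrix $\langle w_i,w_k\rangle$ is real, because $\langle\gamma_i,\gamma_k\rangle=\omega(D_iD_k)$ is symmetric.

Let $p$ be an entire function with $p(0)=0$, and let $p_i,p_{ik}$ be its derivatives at $0$. Put $\mu_i=(D_i)^-_+-\langle u,S_iu\rangle$. From (1) and (13),

$$
\begin{aligned}
\omega(p(D))&=p_i\big(\mu_i+2\operatorname{Re}\langle w_i,\eta\rangle\big)+\tfrac12p_{ik}\langle w_i,w_k\rangle+\sum_{x\ne0}p(x)\|\theta_x\|^2,\\
\omega(p(D)^\star p(D))&=\|p_iw_i\|^2+\sum_{x\ne0}|p(x)|^2\|\theta_x\|^2 .
\end{aligned}
$$

To check the first formula for $p=x_i$, complete the square in (1). For higher monomials, use $\omega(D_iq(D)D_k)=\langle\gamma_i,q(S)\gamma_k\rangle$. The second formula is the first applied to $\bar pp$.

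For $x\neq0$, put $r_x=(\|\Pi_xu\|-z)_+$. By (13), $0\le\|\theta_x\|-r_x\le2z$, and hence

$$0\le\|\theta_x\|^2-r_x^2\le4z\|\theta_x\| .$$

Define the linear functional

$$\ell[p]=p_i\mu_i+\tfrac12p_{ik}\langle w_i,w_k\rangle+\sum_{x\ne0}p(x)\,r_x^2 .$$

Each sum over $x$ has at most $n$ nonzero terms, so

$$
\begin{aligned}
|\omega(p(D))-\ell[p]|
&\le2z\|p_iw_i\|+4z\sum_{x\ne0}|p(x)|\,\|\theta_x\|\\
&\le z\sqrt{4+16n}\;\omega(p(D)^\star p(D))^{1/2}.
\end{aligned}\tag{14}
$$

Take $\ell_t(f)=\ell[e^{\mathrm if\cdot x}-1]$. In a fibre, every $G$ in the lemma has the form $p(D)-\ell[p]\mathbf e$. Thus (14) is (11) with $K=(4+16n)z^2$.

The formulas express $\ell_t(f)$ as a Borel function of $D(t)$ and $z(t)$. It is therefore jointly measurable, and $\mathcal F_s$-measurable at each time. Its essential supremum is integrable in $t$, by (14) and the integrability of $e^{\mathrm if\cdot D}$. ∎

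## 7. A counterexample to the printed statement

We prove Theorem (iii). The mechanism is classical: a random noise level reveals information through the quadratic variation (see the discussion in [6, §1.1]).

Take $\mathfrak h=\mathbb C$, $\mathfrak k=\mathbb C^2$ with basis $e_1,e_2$, and $Z=1$. Put

$$\mathbf w=\begin{pmatrix}0&e_1^*&0\\0&0&e_1\\0&0&0\end{pmatrix},\qquad \mathbf p=\begin{pmatrix}0&e_2^*&1\\0&e_2e_2^*&e_2\\0&0&0\end{pmatrix}.$$

Then $\mathbf w^2=\mathbf e$, $\mathbf p^2=\mathbf p$ and $\mathbf{wp}=\mathbf{pw}=0$. In the Wiener–Poisson realization of Fock space [12], $\int\mathbf w\,dA$ and $\int\mathbf p\,dA$ are multiplication by a Brownian motion $\beta$ and an independent unit-rate Poisson process $N$.

Let $\tau$ be the first jump time of $N$, and set

$$X(t)=1_{\{t<\tau\}},\qquad Y(t)=\int_0^t(1+X)\,d\beta .$$

Since $dX=-X_-\,dN$, the corresponding matrices are

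$$F=X(1-\mathbf p),\qquad D=(1+X)\mathbf w .$$

All the hypotheses of [1] hold:

- The coefficients are bounded, all the $X(t)$ and $Y(r)$ commute, and $[D,F]=0$.
- The exponential domain is dense in $L^4$. It is therefore a core for multiplication by $Y(t)\in L^4$.
- The quadratic variation is $[Y]_t=t+3(t\wedge\tau)$. Thus $X(t)=1_{\{[Y]_t=4t\}}$ almost surely, so $X(t)$ and the entries of $D(t)$ lie in $\mathcal B_t$.
- The record generates the completed filtration of the Feller process $(\beta,X)$. This filtration is right continuous.
- The matrix $D^2=(1+X)^2\mathbf e$ lies in the null ideal, so the algebra hypothesis holds. Indeed, [1, Corollary 3] explicitly includes the case $D^\circ_\circ=0$.

Here $\varrho=(1+X)^2\ge1$ and $\omega(D)=\omega(DF)=0$, so (2) forces $\kappa=0$. Also $\epsilon_t(X(t))=X(t)$ and $\omega(F)=-X$.

Equation (3) with $R=0$ would therefore read $dX=-X\,dt$, giving $X(t)=e^{-t}$. This is impossible, since $X$ takes only the values $0$ and $1$. The actual remainder is

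$$R_t=t\wedge\tau-1_{\{\tau\le t\}} .\qquad∎$$

## Appendix. The exponential formula (7)

**Product rule.** Let $U_t=U_0+\int_0^tC\,dA$ be one of the stopped outputs $Y_i(t\wedge r)$. Let $\phi$ be an Itô vector for which $Ua$ and $Ug$ are defined and lie in $L^1$ and $L^2$ respectively. Then $U\phi$ is defined, and it is an Itô vector with coefficients

$$\big(Ua+C^-_\circ g+C^-_+\phi,\ \ Ug+C^\circ_\circ g+C^\circ_+\phi\big).\tag{15}$$

For a stopped exponential vector $\chi_t=\zeta\otimes e(h1_{[0,t]})$, whose coefficients are $(0,h(t)\otimes\chi_t)$, this is the standard formula for the action of a quantum stochastic integral [12, 13].

In general, let $\phi'$ start at $U_0\phi_0$ and have coefficients (15). By (5) and $C=C^\star$,

$$\langle U_t\chi_t,\phi_t\rangle=\langle\chi_t,\phi'_t\rangle .$$

The vectors $\chi_t$ span a core for the self-adjoint restriction of $U_t$ to $\mathcal H_t$. Hence $\phi_t$ lies in its domain and $U_t\phi_t=\phi'_t$.

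**Powers.** Apply (15) inductively to monomials in the stopped outputs, acting on $\xi$. The coefficients of a monomial involve only monomials of lower degree, multiplied by entries of integrable matrices that commute with $\mathcal B_t$. Itô vectors are continuous, so the domain and integrability conditions hold at each step.

The process $V$ is a linear combination of stopped outputs. Its Itô matrix is $H=Z^\star(f\cdot D)Z$. Thus $\phi^m=V^m\xi/m!$ satisfies, for $m\ge1$,

$$\phi^m=\sum_{j=1}^m\frac{I_j\phi^{m-j}}{j!},\qquad (I_j\phi)_t=\int_0^t(H^j)^-_+\phi\,dr+\int_0^t(H^j)^\circ_+\phi\,dA^+ .\tag{16}$$

**Summation.** On a bounded interval, put

$$q=\|H^-_+\|+\|H^\circ_+\|^2,\qquad c=\max\big(1,\operatorname{ess\,sup}\|H^\circ_\circ\|\big).$$

Then $\|(H^j)^-_+\|\le c^jq$ and $\|(H^j)^\circ_+\|\le c^j\sqrt q$. In the norm

$$\|\phi\|_\alpha=\sup_te^{-\alpha\int_0^tq}\,\|\phi_t\|,$$

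the operator $I_j$ has norm at most $c^j(\alpha^{-1}+(2\alpha)^{-1/2})$. Choose $\alpha$ so large that $\sum_{j\ge1}\|I_j\|/j!\le\frac12$.

By (16), each partial sum $\sigma$ of $\sum_m\|\phi^m\|_\alpha$ satisfies $\sigma\le1+\sigma/2$. So $\sum_m\mathrm i^m\phi^m$ converges absolutely, and by the spectral theorem its sum is $e^{\mathrm iV}\xi$. Summing (16) gives

$$e^{\mathrm iV}\xi=\xi+\sum_{j\ge1}\frac{\mathrm i^j}{j!}\,I_j\big(e^{\mathrm iV}\xi\big).$$

Since $H^j=Z^\star(f\cdot D)^jZ$, this is (7). ∎
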